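\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Sharp bounds for Dirichlet approximation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext{MSC~$2020$: 11J13, 11E12, 11H55, 11P55, 11R56.}

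\begin{abstract}
Let $q$ be a positive-definite integral quadratic form in $n$ variables which represents $1$ over $\Q$. We prove Dirichlet's theorem on the ellipsoid $q=1$ with the error term $c(n+\det q)/\phi T$, where $c$ is absolute. The best previous numerator, due to Gaudron (2024), has size $n^{n+o(n)}\det q$. We also show that $n+\det q$ is optimal in both parameters at once, which answers his question about the dependence on $\det q$. The main tool is a quadratic Siegel's lemma over number fields whose constant grows like the square root of the dimension. It yields a similar improvement of the adelic approximation theorem. Its proof combines covering radius estimates with a circle method that is uniform in the number of variables.
\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a positive-definite quadratic form on $\R^{n}$ whose symmetric matrix has integer entries, and suppose that the ellipsoid $q=1$ has a rational point. A Dirichlet theorem on this ellipsoid provides a constant $C$ such that, for every $\alpha\in\R^n$ with $q(\alpha)=1$ and every large enough $T$, the system
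\begin{equation}\label{dir}
1\le\phi\le T,\qquad q\Big(\frac{\upsilon}{\phi}\Big)=1,\qquad q\Big(\alpha-\frac{\upsilon}{\phi}\Big)\le\frac{C}{\phi T}
\end{equation}
has a solution $(\upsilon,\phi)\in\Z^{n}\times\Z$. Kleinbock and Merrill~\cite{km} proved such a theorem for sums of squares, and Moshchevitin~\cite{mo} gave an explicit $C$ for every $q$. The smallest value we know of is due to Gaudron~\cite[Theorem 1.1]{ga}: one can take $C=\sqrt{8}(2\gamma_{n})^{n}\det q$ for $T\ge(2\gamma_{n})^{n/2}\sqrt{\det q}$. Here $\gamma_{n}$ is the Hermite constant, which has order $n$. Whether the factor $\det q$ can be lowered is left open in~\cite{ga}.

In this article we determine the order of magnitude of the best constant in terms of $n$ and $\det q$. Let $\phi_{0}(q)$ be the least denominator of a rational point of the ellipsoid. The condition $T\ge\phi_{0}(q)$ is plainly necessary for \eqref{dir} to be solvable.

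\begin{theo}\label{thm1}
There is an absolute constant $c$ such that, for all $n\ge1$ and all $q$ as above, we have $\phi_{0}(q)^{2}\le c(n+\det q)$ and the following holds. For every $\alpha\in\R^{n}$ with $q(\alpha)=1$ and every real $T\ge\phi_{0}(q)$, there are $\upsilon\in\Z^{n}$ and an integer $1\le\phi\le T$ such that
\[q\Big(\frac{\upsilon}{\phi}\Big)=1\quad\text{and}\quad q\Big(\alpha-\frac{\upsilon}{\phi}\Big)\le\frac{c\,(n+\det q)}{\phi T}.\]
\end{theo}

Only the value of $c$ can be improved, even if we discard a null set of points $\alpha$ and take $T$ large in terms of $\alpha$.

\begin{theo}\label{thm2}
Let $n\ge2$ and $\ell\in\Z^{n}$, with $\ell_{n}=0$ if $n\le3$. The form
\[q(x)=x_{1}^{2}+\cdots+x_{n}^{2}+(\ell_{1}x_{1}+\cdots+\ell_{n}x_{n})^{2}\]
represents $1$ over $\Q$. For almost every $\alpha$ on the ellipsoid $q=1$, there are arbitrarily large $T$ for which \eqref{dir} has no solution with $C=10^{-7}(n+\det q)$.
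\end{theo}

These forms include the sum of $n$ squares. Their determinants $1+\ell_{1}^{2}+\cdots+\ell_{n}^{2}$ are unbounded for each $n\ge2$ and take all positive integer values when $n\ge4$.

As in \cite{km} and \cite{ga}, the problem is to find a zero of $Q(x,y)=q(x)-y^{2}$ which is short for a twisted norm. The factor $(2\gamma_{n})^{n}$ comes from the quadratic Siegel's lemma of Gaudron and R\'emond~\cite{fq}, a descendant of Cassels' bound~\cite{ca} for the least zero of a quadratic form. We use that lemma only in bounded dimension. In large dimension we first choose a short lattice vector $u$ with $Q(u)$ negative and of prescribed size. This rests on the covering radius bound of Regev and Stephens-Davidowitz~\cite{rs}, together with the slicing theorem of Klartag and Lehec~\cite{kl}. We then solve $Q(x)=-Q(u)$ in the hyperplane orthogonal to $u$ by the circle method, so that $u+x$ is a zero. At the scale we need, the nonzero frequencies in Poisson's formula may outweigh the expected main term by an exponential factor. The key observation is that all those which matter contribute with a positive sign.

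This argument works for every signature and over every number field. The resulting Siegel's lemma is Theorem~\ref{thm3}, and the adelic approximation theorem that follows from it is Theorem~\ref{thm4}. We begin with the two theorems above, taking Theorem~\ref{thm3} for granted.

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec2}
Let $b$ and $B$ be the symmetric bilinear forms of $q$ and of $Q(x,y)=q(x)-y^{2}$.

\subsection{The Euclidean lattices}
Let $\mathbb{H}$ be the sheet $y>0$ of the hyperboloid $Q=-1$. For $z\in\mathbb{H}$ put
\[h(z)=\min\big\{|B(w,z)|\,;\ w\in\Z^{n+1}\setminus\{0\},\ Q(w)=0\big\}.\]
The formula $\Vert w\Vert_{z}^{2}=Q(w)+2B(w,z)^{2}$ defines a Euclidean norm. In a suitable orthonormal basis the matrix of $Q$ is $\mathrm{diag}(1,\ldots,1,-1)$, so $\Z^{n+1}$ has covolume $\sqrt{\det q}$. The second part of Theorem~\ref{thm3}, with $K=\Q$ and $W=\{0\}$, therefore gives
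\begin{equation}\label{hbound}
h(z)^{2}\le c_{0}(n+\det q)\quad\text{for all }z\in\mathbb{H},
\end{equation}
where $c_{0}$ is absolute.

For $q(\alpha)=1$ and $t\ge1$, consider the point $z_{\alpha,t}=\frac12\big((t-1/t)\alpha,\,t+1/t\big)$ of $\mathbb{H}$. If $q(\upsilon)=\phi^{2}$ and $\phi>0$, then $|b(\upsilon,\alpha)|\le\phi$ and
\begin{equation}\label{twist}
\big|B((\upsilon,\phi),z_{\alpha,t})\big|=\frac{t}{2}\big(\phi-b(\upsilon,\alpha)\big)+\frac{\phi+b(\upsilon,\alpha)}{2t},\qquad q\Big(\alpha-\frac{\upsilon}{\phi}\Big)=\frac{2\big(\phi-b(\upsilon,\alpha)\big)}{\phi}.
\end{equation}

\begin{lemma}\label{dani}
If $h(z_{\alpha,t})\le M$, then \eqref{dir} is solvable with $T=tM$ and $C=4M^{2}$. Conversely, if \eqref{dir} is solvable with $T=t\sqrt{C}/2$, then $h(z_{\alpha,t})\le\sqrt{C}$.
\end{lemma}
\begin{proof}
The first quantity in \eqref{twist} is at least $\phi/t$ and at least $t(\phi-b(\upsilon,\alpha))/2$, which proves the first claim. For a solution of \eqref{dir} it is at most $tC/(4T)+T/t$, which proves the second.
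\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Let $M^{2}=c_{0}(n+\det q)$. We have $\phi_{0}(q)=h(0,1)\le M$. If $T\ge M$, apply Lemma~\ref{dani} with $t=T/M$. If $\phi_{0}(q)\le T\le M$, a rational point of denominator $\phi=\phi_{0}(q)$ satisfies $q(\alpha-\upsilon/\phi)\le4\le4M^{2}/(\phi T)$. Thus $c=4c_{0}$ is admissible.\qed

\subsection{Proof of Theorem~\ref{thm2}}\label{lower}
Write $D=\det q=1+|\ell|^{2}$. The substitution $Y=\ell\cdot x+y$, $X=x+Y\ell$ is unimodular and turns $Q$ into $|X|^{2}-DY^{2}$. This form is isotropic, by the four squares theorem if $n\ge4$ and because $q(0,\ldots,0,1)=1$ otherwise. So $q$ represents $1$ over $\Q$. We claim that
\begin{equation}\label{deep}
\sup_{z\in\mathbb{H}}h(z)^{2}\ge\max(D,10^{-6}n).
\end{equation}

We work in the coordinates $(X,Y)$. A nonzero integral zero has $Y\ne0$, so $h(0,1/\sqrt{D})\ge\sqrt{D}$. Next take $t=10^{3}\sqrt{n}$, a unit vector $\theta\in\R^{n}$ and $z=\frac12\big((t-1/t)\theta,(t+1/t)/\sqrt{D}\big)$. For a zero $(X,Y)$ with $Y>0$ we have
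\[|B((X,Y),z)|=\frac t2\big(|X|-X\cdot\theta\big)+\frac{|X|+X\cdot\theta}{2t}.\]
Hence $h(z)\le10^{-3}\sqrt{n}$ implies that some $X\in\Z^{n}$ satisfies
\[1\le|X|\le n\quad\text{and}\quad\Big|\theta-\frac{X}{|X|}\Big|\le\frac{1}{500\sqrt{|X|}}.\]
A cap of chordal radius $\rho\le1$ has normalized measure at most $\rho^{n-1}$. For $1\le R\le n$, the number of $X\in\Z^n$ with $|X|\le R$ is at most $(2\pi e/n)^{n/2}(R+\sqrt{n}/2)^{n}\le(7\sqrt{R})^{n}$. Sorting the vectors by the integer part $j$ of $|X|$, we see that the set of such $\theta$ has measure at most
\[\sum_{j=1}^{n}\frac{(10\sqrt{j})^{n}}{(500\sqrt{j})^{n-1}}\le\frac{n^{3/2}10^{n}}{500^{n-1}}<1.\]
This proves \eqref{deep}.

Let $\Gamma$ be the group of integral isometries of $Q$ preserving the hyperbolic space $\mathbb{H}$. The function $h$ is continuous and $\Gamma$-invariant. By \eqref{deep}, the open set $\{h^{2}>C\}$ is not empty for $C=10^{-7}(n+D)$. The quotient $\Gamma\backslash\mathbb{H}$ has finite volume (Borel and Harish-Chandra), so its geodesic flow is ergodic (Hopf). Almost every geodesic ray therefore has all its tails dense in $\Gamma\backslash\mathbb{H}$, and this property depends only on the endpoint of the ray. Thus, for almost every $\alpha$, we have $h(z_{\alpha,t})^{2}>C$ for arbitrarily large $t$. Lemma~\ref{dani} concludes the proof.\qed

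\section{Adelic generalization}\label{sec3}
\subsection{Notation}
Let $K$ be a number field of degree $d$ with ring of integers $\OO$. The absolute value at a place $v$ extends a usual absolute value of $\Q$, and $d_{v}$ is the local degree. The constants $c_1,c_2,\ldots$ and those implied by $\ll$ and $O(\cdot)$ depend only on $K$.

We use rigid adelic spaces as in \cite{cds,ras,ga}. Over a number field, such a space is a $K$-vector space $E$ of finite dimension $N$, with a Euclidean or Hermitian norm on $E_{v}=E\otimes_K K_{v}$ for each $v\mid\infty$, and with an $\OO$-lattice $L$ which defines the norms at the finite places. The height of a vector is $H(x)=\prod_{v}\Vert x\Vert_{v}^{d_{v}/d}$, and $H(E)$ is the height of a generator of $\det E$. Subspaces and quotients inherit such a structure, with $H(E)=H(F)H(E/F)$ and $H(\{0\})=1$.

For a quadratic form $Q$ on $E$, let $\Vert Q\Vert_{v}$ be the operator norm of its bilinear form $B$, where $B(x,x)=Q(x)$. We put $H(Q)=\prod_{v}\Vert Q\Vert_{v}^{d_{v}/d}$ and $H(1,Q)=\prod_{v}\max(1,\Vert Q\Vert_{v})^{d_{v}/d}$. We call the norms \emph{Hermite majorants} of $Q$ if each archimedean $E_{v}$ has an orthonormal basis in which $Q=\Vert Q\Vert_{v}\sum_{j}\pm x_{j}^{2}$. Finally, $i(Q)$ is the dimension of the maximal totally isotropic subspaces.

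\subsection{Main statements}
\begin{theo}\label{thm3}
Let $Q$ be a regular quadratic form on a rigid adelic space $E$ of dimension $N$, and put $\Delta=H(E)^{2}H(Q)^{N}$. Let $W$ be a subspace of $E$ containing no maximal totally isotropic subspace. Then there is $x\in E\setminus W$ such that
\[Q(x)=0\quad\text{and}\quad H(Q)H(x)^{2}\ll N\Delta.\]
If the norms are Hermite majorants of $Q$, then $N\Delta$ can be replaced by $N+\Delta$.
\end{theo}

The choice $W=\{0\}$ is allowed exactly when $Q$ is isotropic. For example, a regular isotropic integral form on $\Z^{N}$ has a nontrivial integral zero of Euclidean length $\ll\sqrt{N}\,\Vert Q\Vert_{\infty}^{(N-1)/2}$. The bound of \cite{fq} has $(2\gamma_{N-1})^{(N-1)/2}$ in place of $\sqrt{N}$.

For $v\mid\infty$, put $\epsilon_{v}=1$ and $\mathrm{m}_{v}(s,s')=(s^{2}+s'^{2})^{1/2}$. For finite $v$, put $\epsilon_{v}=0$ and $\mathrm{m}_{v}(s,s')=\max(s,s')$.

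\begin{theo}\label{thm4}
There is a constant $c(K)$ with the following property. Let $q$ be a regular quadratic form, with bilinear form $b$, on a rigid adelic space $E$ of dimension $n$. Suppose that $Q(x,y)=q(x)-y^{2}$ satisfies $i(Q)=i(q)+1$. Let $V$ be a finite set of places. For $v\in V$, let $\alpha_{v}\in E_{v}$ and $t_{v}\in K_{v}$ satisfy $q(\alpha_{v})=1$ and $|t_{v}|_{v}>1$. Put $|\alpha|=\prod_{v\in V}\Vert\alpha_{v}\Vert_{v}^{d_{v}/d}$ and
\[\TT=c(K)\sqrt{n}\,H(1,q)^{n/2}|\alpha|H(E),\qquad T_{v}=(2\TT)^{\epsilon_{v}}\Vert\alpha_{v}\Vert_{v}\Vert b(\cdot,\alpha_{v})\Vert_{v}|t_{v}/2|_{v}.\]
Then there is $(\upsilon,\phi)\in E\times K$ with $q(\upsilon)=\phi^{2}\neq0$ such that $\mathrm{m}_{v}(\Vert\upsilon\Vert_{v},|\phi|_{v})\le\TT^{\epsilon_{v}}$ for $v\notin V$ and, for $v\in V$,
\[\mathrm{m}_{v}\big(\Vert\upsilon\Vert_{v},\Vert\phi\alpha_{v}\Vert_{v}\big)\le T_{v},\qquad|q(\alpha_{v}\phi-\upsilon)|_{v}\le\big(2\sqrt{2}\,\TT^{2}\big)^{\epsilon_{v}}\frac{|\phi|_{v}}{T_{v}}\Vert\alpha_{v}\Vert_{v}\Vert b(\cdot,\alpha_{v})\Vert_{v}^{2}.\]
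\end{theo}

When $q$ is anisotropic, this is \cite[Theorem 4.1]{ga} with $c(K)\sqrt{n}$ in place of a product of $2^{n/2}$ and generalized Hermite constants, equal to $(2\gamma_{n})^{n/2}$ over $\Q$. The isotropic case is compared in \S~\ref{last}.

\subsection{Preparatory statements}
We equip $E_{\infty}=\bigoplus_{v\mid\infty}E_{v}$ with the Euclidean norm given by $|x|^{2}=\sum_{v\mid\infty}d_{v}\Vert x_{v}\Vert_{v}^{2}$ and its inner product $\langle\cdot,\cdot\rangle$. Then $L$ is a Euclidean lattice of rank $Nd$ and covolume $|\disc K|^{N/2}H(E)^{d}$, and $H(x)\le|x|$ for $x\in L\setminus\{0\}$. Let $\mu(L)$ be its covering radius. We recall that the vectors of $L$ of norm at most $2\mu(L)$ span $E_{\infty}$, and that $\mu(L)^{2}\le\mu(L')^{2}+\mu(L/L')^{2}$ for a primitive sublattice $L'$.

The space $E$ has a Harder--Narasimhan filtration $\{0\}=E_{0}\subset\cdots\subset E_{r}=E$ (see \cite{ras}). Each quotient $G=E_{i}/E_{i-1}$ is semistable, which means that $H(G')^{1/\dim G'}\ge H(G)^{1/\dim G}$ for all nonzero $G'\subset G$. The numbers $H(G)^{1/\dim G}$ increase with $i$. We list them with multiplicity $\dim G$ as $\sigma_{1}\le\cdots\le\sigma_{N}$. Their product is $H(E)$.

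\begin{lemma}\label{cover}
We have $\mu(L)^{2}\ll\sigma_{1}^{2}+\cdots+\sigma_{N}^{2}$. In particular, $\mu(L)^{2}\ll N$ if all quotients of $E$ have height at most $1$, and $\mu(L)^{2}\ll N+H(E)^{2}$ if all subspaces have height at least $1$.
\end{lemma}
\begin{proof}
Using the filtration and scaling, we may assume that $E$ is semistable of height $1$. If $K=\Q$, then \cite[Theorem 6.7]{rs} gives $\mu(L)\ll\mathcal{L}_{N}\sqrt{N}$, where $\mathcal{L}_{N}$ is the largest isotropic constant of a symmetric convex body of dimension at most $N$. These constants are bounded by \cite[Theorem 1.2]{kl}. (This consequence is recorded in \cite[Lemma 72]{rr}.) So the first assertion holds for all spaces over $\Q$.

For general $K$, let $p\colon L\to P$ be the last quotient in the filtration of the $\Z$-lattice $L$. It suffices to show that $\sigma=\covol(P)^{1/\operatorname{rank}P}$ is $O(1)$. Let $e_{1},\ldots,e_{d}$ be a $\Z$-basis of $\OO$. The map $x\mapsto(p(e_{j}x))_{j}$ from $L$ to $P^{d}$ has norm $O(1)$, and its kernel $L'$ is a primitive $\OO$-submodule. Let $k\geq1$ be the rank of its image. As $P^{d}$ is semistable, this image has covolume at least $\sigma^{k}$. As the quotients of $E$ have height at most $1$, we have $\covol(L/L')\le|\disc K|^{k/2d}$. Hence $\sigma\ll1$.

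In the two particular cases we have respectively $\sigma_{N}\le1$ and $\sigma_{1}\ge1$. The latter implies $\sum_j\sigma_{j}^{2}\le N+\prod_j\sigma_{j}^{2}$.
\end{proof}

\begin{lemma}\label{pair}
If two rigid adelic spaces $F$ and $G$ are in perfect duality under a bilinear form of height at most $1$, then $H(F)H(G)\ge1$.
\end{lemma}
\begin{proof}
By Hadamard's inequality, the induced pairing of $\det F$ and $\det G$ has height at most $1$. Apply the product formula to its value on a pair of generators.
\end{proof}

The next estimate uses a known comparison with the Voronoi cell (see \cite{cdlp,rs}).

\begin{lemma}\label{theta}
Let $\Lambda$ be a Euclidean lattice of rank $k$ with dual $\Lambda^{*}$, and put $\vartheta(t)=\sum_{w\in\Lambda^{*}}e^{-\pi t|w|^{2}}$. For all $t,t_{0}>0$ we have $\vartheta(t)\le e^{\pi\mu(\Lambda)^{2}/t_{0}}\max(1,t_{0}/t)^{k/2}$.
\end{lemma}
\begin{proof}
Poisson's formula gives $t^{k/2}\vartheta(t)=\covol(\Lambda)\sum_{x\in\Lambda}e^{-\pi|x|^{2}/t}$. So $t^{k/2}\vartheta(t)$ increases while $\vartheta(t)$ decreases, and we may take $t=t_{0}$. The Voronoi cell $\mathcal{V}$ is symmetric and lies in the ball of radius $\mu(\Lambda)$. Hence
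\[t^{k/2}=\sum_{x\in\Lambda}e^{-\pi|x|^{2}/t}\int_{\mathcal{V}}e^{-\pi|u|^{2}/t}\cosh\frac{2\pi\langle x,u\rangle}{t}\,du\ge e^{-\pi\mu(\Lambda)^{2}/t}\,t^{k/2}\vartheta(t).\qedhere\]
\end{proof}

\subsection{A representation theorem}\label{rep}
Fix a finite set of integral ideals representing the ideal classes of $K$. From now on $\fa$ is one of them and $a=(\Nm\fa)^{1/d}$. (Over $\Q$, take $\fa=\Z$ and $a=1$.) On $K_{\infty}=K\otimes_{\Q}\R$ we use the trace $\Tr$, the norm $|\beta|=\max_{v\mid\infty}|\beta_{v}|$ and a fixed Lebesgue measure.

In this subsection, $F$ is a rigid adelic space of dimension $m$ with lattice $\Lambda$, and $Q$ is a possibly degenerate form on $F$ with $B(\Lambda,\Lambda)\subset\fa$ and $Q(\Lambda)\subset2\fa$. For $\beta\in K_{\infty}$, define a symmetric operator $S_{\beta}$ on the real space $F_{\infty}$ by
\[a\langle S_{\beta}x,x'\rangle=\Tr\big(\beta B(x,x')\big).\]
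At an archimedean place $v$ we can write $Q=a\sum_j\lambda_{v,j}x_{j}^{2}$ in an orthonormal basis, with real $\lambda_{v,j}$. The operator $S_{\beta}$ preserves $F_{v}$. Its eigenvalues there are the $\beta_{v}\lambda_{v,j}$ if $v$ is real and the $\pm|\beta_{v}|\lambda_{v,j}$ if $v$ is complex.

\begin{prop}\label{prop}
There are positive constants $\eta\le1/24$, $\kappa$ and $m_{0}$, depending only on $K$, with the following property. Let $m\ge m_{0}$, $\nu\in2\fa$ and $Y>0$. Assume that
\begin{enumerate}
\item[(a)] for each $v\mid\infty$ we have $|\lambda_{v,j}|\le1$, with equality for at least $(1-\eta)m$ indices $j$;
\item[(b)] for each prime $\fp$, the form induced by $B$ on $\Lambda/\fp\Lambda$, with values in $\fa/\fp\fa$, has rank at least $(1-\eta)m$;
\item[(c)] $Y\ge\kappa\max(1,\mu(\Lambda)^{2}/m)^{3}$;
\item[(d)] $\big|2\pi\Tr(\beta\nu)/(aY)-\tr S_{\beta}\big|\le\eta m|\beta|$ for all $\beta\in K_{\infty}$.
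\end{enumerate}
Then there is $x\in\Lambda$ with $Q(x)=\nu$ and $|x|^{2}\ll mY$.
\end{prop}

We first prove the positivity mentioned in the introduction. Extend $S_{s}$ and $\Tr(s\nu)$ linearly to the points $s=\zeta+i\beta$ of the complexification of the real vector space $K_{\infty}$, and extend $\langle\cdot,\cdot\rangle$ bilinearly. Under (a), for $\omega\in F_{\infty}$, the function
\[f_{\omega}(s)=-\frac12\log\det(1-S_{s})-\big\langle(1-S_{s})^{-1}\omega,\omega\big\rangle-\frac{\pi\Tr(s\nu)}{aY}\]
is holomorphic on the tube $|\zeta|<1$, the logarithm being chosen to vanish at $0$. Put
\[I(\omega)=\int_{K_{\infty}}e^{f_{\omega}(i\beta)}\,d\beta.\]
This integral converges for large $m$, and the symmetry $\beta\mapsto-\beta$ shows that it is real.

\begin{lemma}\label{saddle}
There is $\eta_{1}\in(0,1/24]$, depending only on $K$, with the following property. If \textup{(a)} and \textup{(d)} hold with some $\eta\le\eta_{1}$ and $m$ is large in terms of $K$, then $I(\omega)>0$ whenever $|\omega|^{2}\le\eta_{1}m$, and $I(0)\gg m^{-d/2}e^{-\eta m}$.
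\end{lemma}
\begin{proof}
Write $f=f_{\omega}$. For $|\zeta|\le1/2$, the spectrum of $P=1-S_{\zeta}$ lies in $[1/2,3/2]$. By (a), the operator $P^{-1/2}S_{\beta}P^{-1/2}$ thus has at least $(1-\eta)m$ eigenvalues of modulus at least $2|\beta|/3$. Moreover $\langle(P-iS_{\beta})^{-1}\omega,\omega\rangle$ has nonnegative real part. Therefore
\begin{equation}\label{tube}
\operatorname{Re}f(\zeta+i\beta)\le f(\zeta)+2|\omega|^{2}-\frac{m}{5}\log\Big(1+\frac49|\beta|^{2}\Big).
\end{equation}
By Cauchy's theorem, $I(\omega)=\int e^{f(\zeta+i\beta)}d\beta$ for every such $\zeta$.

For $|\zeta|,|\beta|\le1/4$ we have $f=O(m)$. So the derivatives of $f$ of order at most $3$ are $O(m)$ on a fixed neighbourhood of $0$. The linear and quadratic terms of the Taylor expansion at $0$ satisfy
\[\Big|\frac12\tr S_{\zeta}-\frac{\pi\Tr(\zeta\nu)}{aY}-\langle S_{\zeta}\omega,\omega\rangle\Big|\le(\eta m+|\omega|^{2})|\zeta|,\qquad\frac14\tr S_{\zeta}^{2}-|S_{\zeta}\omega|^{2}\ge\frac{m}{6}|\zeta|^{2}.\]
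We can thus choose $\delta\in(0,1/8)$, depending only on $K$, with two properties at every real point $|\zeta|\le\delta$. First, the quadratic term $G_{\zeta}$ of the expansion at $\zeta$ satisfies $m|\beta|^{2}/8\le G_{\zeta}(\beta)\ll m|\beta|^{2}$. Second, the remainder $O(m|\beta|^{3})$ for an increment $i\beta$ with $|\beta|\le\delta$ has modulus at most $m|\beta|^{2}/16$.

On the real ball $|\zeta|\le\delta$ we get
\[f(\zeta)\ge f(0)-(\eta m+|\omega|^{2})|\zeta|+m|\zeta|^{2}/8.\]
If $16\eta_{1}<\delta$, the minimum is therefore attained at an interior point $\zeta_{0}$, which is critical. When $\omega=0$ we also get $f(\zeta_{0})\ge-\eta m$. Now
\[\int_{|\beta|\le\delta}e^{f(\zeta_{0}+i\beta)-f(\zeta_{0})}d\beta=\int_{|\beta|\le\delta}e^{-G_{\zeta_{0}}(\beta)}d\beta+O\Big(\int m|\beta|^{3}e^{-m|\beta|^{2}/16}d\beta\Big).\]
The first term on the right is $\gg m^{-d/2}$ and the second is $O(m^{-(d+1)/2})$. By \eqref{tube}, the range $|\beta|>\delta$ contributes $O\big(e^{2\eta_{1}m}(1+4\delta^{2}/9)^{-m/6}\big)$. This is exponentially small once $\eta_{1}$ is small enough. Hence $I(\omega)\gg m^{-d/2}e^{f(\zeta_{0})}$.
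\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take $\eta=\eta_{1}/16$ and $t_{0}=(\pi/\eta)\max(1,\mu(\Lambda)^{2}/m)$. Lemma~\ref{theta} gives
\begin{equation}\label{th}
\vartheta(t)\le e^{\eta m}\max(1,t_{0}/t)^{md/2}.
\end{equation}
By choosing $\kappa$ we can make $Y/t_{0}^{3}$ larger than any given constant. Let $\fb$ be the dual of $\fa$ for the trace form. On the torus $K_{\infty}/\fb$, consider
\[\Theta_{Y}(\xi)=\covol(\Lambda)\,Y^{-md/2}\sum_{x\in\Lambda}\exp\Big(-\frac{\pi|x|^{2}}{Y}+\pi i\Tr\big(\xi Q(x)\big)\Big).\]
Orthogonality of characters gives
\begin{equation}\label{count}
r_{Y}:=\int_{K_{\infty}/\fb}\Theta_{Y}(\xi)e^{-\pi i\Tr(\xi\nu)}d\xi=\vol(K_{\infty}/\fb)\covol(\Lambda)\,Y^{-md/2}\sum_{x\in\Lambda,\ Q(x)=\nu}e^{-\pi|x|^{2}/Y}.
\end{equation}

\emph{A bound on the whole torus.} Let $\xi\in K_{\infty}$. Minkowski's theorem provides a nonzero pair $(g,g')\in\OO\times\fb$ with $|g|\ll Y^{1/2}$ and $|g\xi-g'|\le Y^{-1/2}$. As $Y$ is large, $g\ne0$. Write $\xi=\gamma+\beta/(aY)$ with $\gamma=g'/g$, and put
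\[\fc=\{\rho\in\OO\,;\ \rho\gamma\in\fb\},\qquad Z=\Nm\fc\prod_{v\mid\infty}(1+|\beta_{v}|^{2})^{d_{v}/2}.\]
Since $g\in\fc$ and $|g\beta|\le aY^{1/2}$, we have $1\le Z^{2/d}\ll Y$.

The function $\chi(x)=e^{\pi i\Tr(\gamma Q(x))}$ is defined on $\Lambda/\fc\Lambda$. Write $\chi(x)=\sum_w\widehat\chi(w)e^{2\pi i\langle w,x\rangle}$, where $w$ runs over $(\fc\Lambda)^{*}/\Lambda^{*}$. Squaring the Gauss sum $\widehat\chi(w)$ gives
\[|\widehat\chi(w)|^{2}\le(\Nm\fc)^{-m}\,\#\{x\in\Lambda/\fc\Lambda\,;\ B(x,\Lambda)\subset\fc\fa\}\le(\Nm\fc)^{-(1-\eta)m}.\]
The last inequality holds because, by (b), the $\fa$-valued form $B$ has at least $(1-\eta)m$ unit elementary divisors at each prime. Poisson's formula reads
\begin{equation}\label{poisson}
\Theta_{Y}(\xi)=\det(1-iS_{\beta})^{-1/2}\sum_{w\in(\fc\Lambda)^{*}}\widehat\chi(w)\exp\big(-\pi Y\langle(1-iS_{\beta})^{-1}w,w\rangle\big).
\end{equation}
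With (a), and writing $w_v$ for the component of $w$ in $F_v$, we obtain
\[|\Theta_{Y}(\xi)|\le Z^{-(1-\eta)m/2}\sum_{w\in(\fc\Lambda)^{*}}\exp\Big(-\pi Y\sum_{v\mid\infty}\frac{|w_{v}|^{2}}{1+|\beta_{v}|^{2}}\Big).\]
By Minkowski's theorem again, some nonzero $\rho\in\fc$ satisfies $|\rho|_{v}^{2}(1+|\beta_{v}|^{2})\le c_{1}Z^{2/d}$ for all $v\mid\infty$. The adjoint of multiplication by $\rho$ maps $(\fc\Lambda)^{*}$ injectively into $\Lambda^{*}$ and multiplies lengths in $F_{v}$ by $|\rho|_{v}$. So the last sum is at most $\vartheta(t)$ with $t=Y/(c_{1}Z^{2/d})$. From $Z^{2/d}\ll Y$ we get $t_{0}/t\ll t_{0}Y^{-1/3}Z^{2/(3d)}$, and hence $t_{0}/t\le Z^{2/(3d)}$ for large $\kappa$. Now \eqref{th} yields
\[|\Theta_{Y}(\xi)|\le e^{\eta m}Z^{-(1-\eta)m/2+m/3}\le e^{\eta m}Z^{-m/8}.\]

At most $\Nm\fc$ classes $\gamma\in K/\fb$ correspond to a given $\fc$, so $\sum_{\gamma\in K/\fb}\int Z^{-3}d\beta\ll1$. The major arc $\mathfrak{M}=\{\beta/(aY)\,;\ |\beta|\le1\}$ embeds in the torus, and outside it we have $Z\ge\sqrt{2}$. Writing $Z^{-m/8}=Z^{3-m/8}Z^{-3}$, we conclude that
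\begin{equation}\label{minor}
\int_{K_{\infty}/\fb}|\Theta_{Y}|\ll Y^{-d}e^{\eta m},\qquad\int_{(K_{\infty}/\fb)\setminus\mathfrak{M}}|\Theta_{Y}|\ll Y^{-d}e^{\eta m}2^{-m/16}\le Y^{-d}e^{-3\eta m}.
\end{equation}

\emph{The major arc.} By \eqref{poisson} with $\gamma=0$, the contribution of $\mathfrak{M}$ to $r_{Y}$ is
\[(aY)^{-d}\sum_{\omega\in\sqrt{\pi Y}\Lambda^{*}}\ \int_{|\beta|\le1}e^{f_{\omega}(i\beta)}d\beta.\]
For $|\beta|\le1$ we have $|e^{f_{\omega}(i\beta)}|\le e^{-|\omega|^{2}/2}$. The terms of the sum with $|\omega|^{2}>\eta_{1}m$ therefore add up to $O(e^{-\eta_{1}m/4}\vartheta(Y/4))=O(e^{-3\eta m})$. The number of other terms is at most $\vartheta(t_{0})e^{\eta_{1}mt_{0}/Y}\le e^{2\eta m}$. Each of them differs from $I(\omega)$ by at most
\[\int_{|\beta|>1}(1+|\beta|^{2})^{-m/5}d\beta\ll2^{-m/6}\le e^{-5\eta m}.\]
Combining this with \eqref{minor} and Lemma~\ref{saddle}, we get for large $m$
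\[(aY)^{d}r_{Y}=\sum_{|\omega|^{2}\le\eta_{1}m}I(\omega)+O(e^{-3\eta m})\ge I(0)-O(e^{-3\eta m})\ge e^{-2\eta m}.\]
In particular, $Q(x)=\nu$ has a solution in $\Lambda$.

\emph{The size of a solution.} The proof of \eqref{minor} did not use (d), so it applies to $2Y$ and gives $r_{2Y}\ll e^{3\eta m}r_{Y}$. By \eqref{count}, some solution then satisfies $e^{\pi|x|^{2}/(2Y)}\ll2^{md/2}e^{3\eta m}$. Hence $|x|^{2}\ll mY$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Call $(E,Q)$ \emph{normalized} if $B(L,L)\subset\fa$ and each archimedean $E_{v}$ has an orthonormal basis in which $Q=a\sum_j\pm x_{j}^{2}$. The second condition means that $B(x,x')$ is $a$ times the inner product of $J_{v}x$ and $x'$ in $E_v$, for an isometric involution $J_{v}$, antilinear if $v$ is complex. A normalized space has $H(Q)\le1$, so $H(E)\ge1$ by Lemma~\ref{pair}. We shall prove that, for a constant $C_0$ depending only on $K$, every normalized space and every $W$ as in the theorem admit a vector $x$ with
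\begin{equation}\label{goal}
x\in L\setminus W,\qquad Q(x)=0,\qquad|x|^{2}\le C_0\big(N+H(E)^{2}\big).
\end{equation}

Let us first deduce the theorem. Multiply $Q$ by an element of $K^{\times}$ so that $B(L,L)$ generates one of the ideals $\fa$. Rescale the archimedean norms so that $\Vert Q\Vert_{v}=a$. Neither $\Delta$ nor $H(Q)H(x)^{2}$ changes, and now $H(Q)=1$. For Hermite majorants the space is normalized, and \eqref{goal} gives the result.

In general, $Q=a\sum_j\lambda_{v,j}x_{j}^{2}$ in an orthonormal basis of $E_v$, with $0<|\lambda_{v,j}|\le1$. The norms $(\sum_j|\lambda_{v,j}||x_{j}|^{2})^{1/2}$ define a normalized space $E'$. Denoting by $H'$ its height function, we have
\[\frac{H(x)}{H'(x)}\le\prod_{v\mid\infty}\prod_{j}|\lambda_{v,j}|^{-d_{v}/(2d)}=\frac{H(E)}{H(E')}.\]
By \eqref{goal}, some zero outside $W$ satisfies $H'(x)^{2}\le2C_0NH(E')^{2}$, and so $H(x)^{2}\le2C_0N\Delta$.

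It remains to prove \eqref{goal}. From now on we write $\Delta=H(E)^{2}$. We argue by induction on $N$ and, for fixed $N$, on $\lfloor\log_{2}\Delta\rfloor$. Put $k=\lfloor\eta N/(10d)\rfloor$. The constants $N_{0}$, $A$ and $C_0$ are chosen large in this order, in terms of $K$ only.

\smallskip
\emph{Case 1: some subspace has height less than $1$.} Only finitely many subspaces have height at most $1$. Among those of least height, choose $R$ of least dimension $r$. Then $r\ge1$. Let $R^{\perp}$ denote its orthogonal for $B$. The form induced on $R/(R\cap R^{\perp})$ is regular, so Lemma~\ref{pair} gives $H(R\cap R^{\perp})\le H(R)$. Thus $R$ is totally isotropic. Its quotients have height at most $1$, so $\mu(L\cap R)^{2}\le c_{2}r$ by Lemma~\ref{cover}. If $R\not\subset W$, some $x\in(L\cap R)\setminus W$ has $|x|^{2}\le4c_{2}r$, and we are done.

If $R\subset W$, consider $E'=R^{\perp}/R$ and $W'=(W\cap R^{\perp})/R$. At an archimedean place, $E'_{v}$ is identified with the orthogonal complement of $R_{v}+J_{v}R_{v}$ for the inner product. This complement is stable under $J_{v}$, so $E'$ is normalized. Lemma~\ref{pair}, applied to $E/R^{\perp}$ and $R$, gives $H(E')\le H(E)$. A maximal totally isotropic subspace of $E'$ lifts to one of $E$, so it is not contained in $W'$. By induction, \eqref{goal} has a solution in $E'$. It lifts to a zero $x\in L\setminus W$ with
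\[|x|^{2}\le C_0(N-2r+\Delta)+\mu(L\cap R)^{2}\le C_0(N+\Delta).\]

In the remaining cases all subspaces have height at least $1$.

\smallskip
\emph{Case 2: $N\le N_{0}$.} There is a maximal totally isotropic subspace $F$ with
\[H(F)\le c(K,N)\,H(Q)^{(N-\dim F)/2}H(E).\]
This follows from \cite[Corollary 3.2]{fq}, as explained in \cite[\S~4.4]{ga}. Thus $H(F)\ll H(E)$, and Lemma~\ref{cover} gives $\mu(L\cap F)^{2}\ll N+\Delta$. As $F\not\subset W$, some vector of $L\cap F$ of norm at most $2\mu(L\cap F)$ satisfies \eqref{goal}.

\smallskip
\emph{Case 3: $N>N_{0}$ and, for some prime $\fp$, the form induced by $B$ on $L/\fp L$ has a kernel of dimension at least $2k+2$.} On this kernel, $B$ induces a symmetric bilinear form with values in $\fp\fa/\fp^{2}\fa$. Over a finite field, a quadratic form in at least three variables has a nontrivial zero. Applying this repeatedly, we find a subspace $U/\fp L$ of dimension $k$ in the kernel such that $B(U,U)\subset\fp^{2}\fa$.

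The lattice $L'=\fp^{-1}U$ contains $L$ with index $(\Nm\fp)^{k}$ and defines a normalized space. Its squared height is $\Delta'=\Delta P^{-k}$, where $P=(\Nm\fp)^{2/d}\ge2^{2/d}$. We have $1\le\Delta'\le\Delta/2$. By induction there is a zero $x'\in L'\setminus W$ with $|x'|^{2}\le2C_0N\Delta'$. Choose a nonzero $\rho\in\fp$ with $|\rho|^{2}\le c_{3}P$. Then $x=\rho x'$ is a zero in $L\setminus W$, and for $N_{0}$ large
\[|x|^{2}\le2c_{3}NP^{1-k}C_0\Delta\le C_0\Delta.\]

\smallskip
\emph{Case 4: $N>N_{0}$ and all these kernels have dimension at most $2k+1$.} The map $L\to\fa/2\fa$ induced by $Q$ is additive. Its kernel $L_{0}$ is an $\OO$-lattice of index at most $2^{d}$. In the rest of the proof, heights are computed with $L_{0}$. All subspaces still have height at least $1$, and the whole space has height at most $2\sqrt{\Delta}$. Put
\[X=A(N+\Delta)\quad\text{and}\quad Y=X/N\ge A.\]
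By Lemma~\ref{cover}, $\mu(L_{0})^{2}\ll X/A$.

The hypothesis on $W$ implies that $W\ne E$ and that $Q$ is isotropic. In particular $Q$ is indefinite at each real place $v$, say of signature $(r_{v},s_{v})$. We can thus choose $z_{v}\in E_{v}$ with
\[Q(z_{v})=-a(r_{v}-s_{v})Y/(2\pi)\quad\text{and}\quad\Vert z_{v}\Vert_{v}^{2}\le X.\]
At complex places take $z_{v}=0$. Let $S^{E}_{\beta}$ be the operator on $E_{\infty}$ defined as in \S~\ref{rep}. The vector $z=(z_{v})$ satisfies $-2\pi\Tr(\beta Q(z))/(aY)=\tr S^{E}_{\beta}$.

Take a point of $L_{0}$ nearest to $z$. If it lies in $W$, add to it a vector of $L_{0}\setminus W$ of norm at most $2\mu(L_{0})$. We obtain $u\in L_{0}\setminus W$ with $|u-z|\le3\mu(L_{0})$, and so $|u|^{2}\ll X$. Put $\nu=-Q(u)\in2\fa$. Since $Q(u)-Q(z)=B(u-z,u+z)$, we have
\begin{equation}\label{target}
\big|2\pi\Tr(\beta\nu)/(aY)-\tr S^{E}_{\beta}\big|\ll N|\beta|/\sqrt{A}.
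\end{equation}

Lemma~\ref{pair}, applied to $E/u^{\perp}$ and $Ku$, gives $H(u^{\perp})\le2\sqrt{\Delta}\,|u|\le c_{4}X$ with $c_4\ge1$. The numbers $\sigma_{j}$ of $u^{\perp}$ are at least $1$, so fewer than $k$ of them exceed $(c_{4}X)^{1/k}$. Let $F$ be the step of the filtration of $u^{\perp}$ that corresponds to all the others. Put $\Lambda=L_{0}\cap F$ and $m=\dim F$. Then $m\ge N-k\ge N/2\ge m_0$ and $5kd\le\eta m$. We check the four hypotheses of Proposition~\ref{prop}.

\begin{enumerate}
\item[(a)] The restriction of $B$ to $F_{v}$ has norm at most $a$. For $x\in F_{v}\cap J_{v}F_{v}$, the linear form $B(x,\cdot)$ on $F_{v}$ has norm $a\Vert x\Vert_{v}$. This intersection has dimension at least $m-k$, so $|\lambda_{v,j}|=1$ for at least $m-k$ indices.
\item[(b)] The image of $\Lambda$ in $L/\fp L$ has codimension at most $k+d$. The rank in question is therefore at least $N-(2k+1)-2(k+d)\ge m-5k$, for $N_0$ large.
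\item[(c)] By Lemma~\ref{cover}, $\max(1,\mu(\Lambda)^{2}/m)^{3}\ll(c_{4}N)^{6/k}Y^{6/k}\le2\sqrt{Y}$ for $N_{0}$ large. As $Y\ge A$, the condition holds for $A$ large.
\item[(d)] The operator $S_{\beta}$ is the compression of $S^{E}_{\beta}$ to $F_{\infty}$. Their traces differ by at most $kd|\beta|\le\eta m|\beta|/5$. The condition follows from \eqref{target} for $A$ large.
\end{enumerate}

We obtain $x\in\Lambda$ with $Q(x)=-Q(u)$ and $|x|^{2}\ll X$. As $B(u,x)=0$, both $u+x$ and $u-x$ are zeros of $Q$ in $L$, of squared norm $O(X)$. Their sum is not in $W$, so one of them satisfies \eqref{goal}.\qed

\subsection{Proof of Theorem~\ref{thm4}}
We use the rigid adelic structure $E_{t}$ on $E\times K$ constructed in \cite[\S~4.3]{ga}. The following properties are proved in \cite[\S\S~4.3--4.4]{ga}. We have $H(E_{t})=|\alpha|H(E)$, and the height of $Q$ on $E_{t}$ is at most $H(1,q)$. For $v\notin V$, the norm of $(x,y)$ is $\mathrm{m}_{v}(\Vert x\Vert_{v},|y|_{v})$. For $v\in V$ and $Q(x,y)=0$, we have
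\begin{align*}
\mathrm{m}_{v}(\Vert x\Vert_{v},\Vert y\alpha_{v}\Vert_{v})&\le2^{\epsilon_{v}}|t_{v}/2|_{v}\Vert\alpha_{v}\Vert_{v}\Vert b(\cdot,\alpha_{v})\Vert_{v}\Vert(x,y)\Vert_{E_{t},v},\\
|q(\alpha_{v}y-x)|_{v}&\le2^{\epsilon_{v}/2}|2y/t_{v}|_{v}\Vert b(\cdot,\alpha_{v})\Vert_{v}\Vert(x,y)\Vert_{E_{t},v}.
\end{align*}
Since $i(Q)>i(q)$, Theorem~\ref{thm3} applies to $E_{t}$ with $W=E\times\{0\}$. It gives a zero $(\upsilon,\phi)$ with $\phi\ne0$ and of height $\ll\sqrt{n}\,H(1,q)^{n/2}|\alpha|H(E)$. By Minkowski's theorem in the line that it spans, we can multiply it by an element of $K^{\times}$ so that $\Vert(\upsilon,\phi)\Vert_{E_{t},v}\le\TT^{\epsilon_{v}}$ for all $v$, provided $c(K)$ is large enough. The inequalities above and the definition of $T_{v}$ give the result.\qed

\subsection{Final remarks}\label{last}
Over $\Q$, both bounds of Theorem~\ref{thm3} have the right order. For $N+\Delta$ this is \eqref{deep}. For $N\Delta$, take $\ell=0$ in \S~\ref{lower} and a point $z$ with $h(z)^{2}\ge10^{-6}n$. Given $\Delta\ge1$, equip $\Z^{n+1}$ with the squared norm $Q(w)+(1+\Delta)B(w,z)^{2}$. Then $H(Q)=1$ and $H(E)^{2}=\Delta$, and every nontrivial zero has squared height at least $10^{-6}n\Delta$.

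We have not computed the constants $c$ and $c(K)$, so the explicit values of \cite{ga} remain preferable in small dimension. When $q$ is isotropic, Theorem~\ref{thm4} removes from \cite[Theorem 4.1]{ga} both the Hermite constants and the dependence on the first minimum of $E$. However, its exponent of $H(1,q)$ is $n/2$ rather than $(n-i(q))/2$, so in that case it complements the earlier bound without superseding it. Degenerate forms, the case $i(Q)=i(q)$ and fields of infinite degree, which \cite{ga} also covers, are not treated here.

\end{document}
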